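# Causal state communication by a walk down a random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Choudhuri, Kim and Mitra on communicating a channel state that the encoder learns strictly causally. The encoder walks down a random tree, steered by the states it has seen. The decoder picks any path that fits the channel output. The analysis uses only Jensen's inequality, Markov's inequality and the weak law of large numbers. It needs no binning, rate splitting, backward decoding, termination block or typicality lemmas. We recover the minimum distortion, the capacity–distortion function and the causal version, including the boundary case and the cardinality bounds.

## 1. The theorem

All alphabets are finite and logarithms are binary. The states $S_i$ are i.i.d. with law $P$, and the channel $W(y|x,s)$ is memoryless. The distortion measure $d(s,\hat s)\ge0$ has maximum $d_{\max}$. On sequences, $d$ denotes the per-letter average.

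A code of length $N$ and rate $R\ge0$ carries a message $M$, uniform on $L=\lceil2^{NR}\rceil$ values and independent of the states. It has a deterministic encoder $X_i=x_i(M,S^{i-1})$ and a deterministic decoder $Y^N\mapsto(\hat M,\hat S^N)$. The pair $(R,D)$ is *achievable* if there are codes of rate $R$, one for each $N$, with
$$\Pr(\hat M\ne M)\to0,\qquad \limsup_{N\to\infty}\mathsf E\,d(S^N,\hat S^N)\le D.$$
If $(R,D+\delta)$ is achievable for every $\delta>0$, then so is $(R,D)$: let $\delta$ tend to zero slowly with $N$.

Let $D^*$ be the infimum of the $D$ for which $(0,D)$ is achievable. Let $C(D)$ be the supremum of the $R$ for which $(R,D)$ is achievable.

A *test law* is a pmf
$$p(x,s,u,y)=p(x)\,P(s)\,p(u|x,s)\,W(y|x,s)$$
together with an estimator $g(u,x,y)$. Put
$$F=I(U,X;Y)-I(U,X;S),\qquad \Delta=\mathsf E\,d\big(S,g(U,X,Y)\big).$$

**Theorem** (Choudhuri–Kim–Mitra [1, Theorems 1 and 2]). *Over all test laws,*
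$$D^*=\min\{\Delta:F\ge0\},\qquad C(D)=\max\{F:\Delta\le D\}\quad(D\ge D^*).$$
*Both extrema are attained with $|\mathcal U|\le|\mathcal S|+1$.*

The bound stated in [1] is $|\mathcal S|+2$; the bound $|\mathcal S|+1$ appears in [4]. The causal version [1, Theorem 3] is deduced in Section 6.

## 2. Earlier proofs, and what is new

The original proof [1] uses block Markov coding with Wyner–Ziv binning. Its converse uses the Csiszár sum identity and a data-processing lemma for estimators. Cuff and Schieler [2] use the same scheme for a coordination problem, and Li et al. [4] extend it to noisy state information. Bross and Lapidoth [3] avoid binning when the encoder also has perfect feedback.

The simplest earlier scheme I know for the present model is that of Li, Chen, Andrei, Djuhera, Mönich and Boche [5]. It replaces binning by backward decoding. To start the backward recursion, an additional block must deliver the last description index. The rate of that index can exceed the channel capacity, so in general this block needs its own length and its own error analysis.

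**The new contribution is the achievability proof in Section 3, which needs neither binning nor backward decoding.** It rests on the fact that two paths in a tree never meet again once they part. A wrong turn costs the union bound one factor, the branching number. Every later level then contributes an exponentially small factor. Hence all but a bounded number of final turns are decoded correctly, and those final turns can be ignored.

| | Original [1] | Backward decoding [5] | This proof |
|---|---|---|---|
| State description | index and bin index | one index | one edge |
| Message | split among blocks | split among blocks | selects the tree |
| Separate termination code | no | yes | no |
| Decoding | two searches per block | a backward chain of searches | one search in total |
| Tools | covering, packing, conditional typicality and typical average lemmas; Wyner–Ziv bin analysis | joint typicality, with its covering and packing estimates | Jensen, Markov, weak law |

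The individual ingredients are known.

- Random tree codes, and the grouping of wrong paths by their point of departure, go back to Elias and Wozencraft [6]. Jelinek [7] used tree codes for lossy compression.
- The rule for choosing an edge is the likelihood encoder [8, 9]. The Jensen estimate (2) is due to Yassaee, Aref and Gohari [8].
- Decoding one long message from all blocks at once is an idea from noisy network coding [10], used for channels with state in [11].
- The converse uses the auxiliary variable of the standard Wyner–Ziv converse [12]. This removes both tools used in the converse of [1], but I claim no novelty for that choice.

No coding theorem or lemma from these works is assumed below.

## 3. Achievability

**Proposition 1.** *If a test law has $F>R\ge0$, then $(R,\Delta)$ is achievable.*

*Proof.* Fix $\delta>0$. Choose reals $\alpha,\beta$, and then integers $m>h\ge1$, such that
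$$I(U,X;S)<\alpha,\qquad \alpha+R<\beta<I(U,X;Y),\qquad h(\beta-\alpha)>\alpha,\qquad h\,d_{\max}\le m\delta. \tag{1}$$
These stay fixed as $N\to\infty$. Split time into $m$ blocks of length $n=\lfloor N/m\rfloor$. In the fewer than $m$ leftover positions, inputs and estimates are arbitrary. Bold letters denote blocks, and $p$ also denotes the $n$-fold product of the test law. Put $K=\lceil2^{n\alpha}\rceil$.

**Codebook.** Take $L$ complete $K$-ary trees of height $m$, one for each message. Leaves have height $0$. Independently for each non-leaf vertex, draw a *label* $(\mathbf X,\mathbf U_1,\dots,\mathbf U_K)$, where $\mathbf X\sim p(\mathbf x)$ and the $\mathbf U_k$ are conditionally i.i.d. with law $p(\mathbf u|\mathbf X)$. The $k$th edge leaving the vertex carries the pair $(\mathbf X,\mathbf U_k)$.

**Encoder.** Start at the root of tree $M$. In each block, send the word $\mathbf X$ of the current vertex. After seeing that block's states $\mathbf S$, descend along edge $k$ with probability proportional to $p(\mathbf S|\mathbf X,\mathbf U_k)$, or uniformly if all these weights vanish. This encoder is strictly causal. Call its route the *true path*.

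**Decoder.** Let $\mathbf Y_j$ be the $j$th output block. An edge at the $j$th level from the root, carrying $(\mathbf x,\mathbf u)$, *fits* if
$$p(\mathbf Y_j|\mathbf x,\mathbf u)>2^{n\beta}p(\mathbf Y_j).$$
A path fits if all its edges do. Choose the first root-to-leaf path that fits, in some fixed order, or a default path if none does. Its tree gives $\hat M$. Estimate each state block by applying $g$ letterwise to the pair on the corresponding edge and the output block.

**Step 1: the true path fits and has low distortion.** The vertex reached at the start of a block is determined by the message and by earlier labels, states and random choices. Its label and the new state block are therefore independent and have their original laws. So in every block, the input, the states, the selected word $\mathbf U$ and the output have law
$$q(\mathbf x,\mathbf s,\mathbf u,\mathbf y)=p(\mathbf x)\,p(\mathbf s)\,q(\mathbf u|\mathbf x,\mathbf s)\,p(\mathbf y|\mathbf x,\mathbf s),$$
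where $q(\mathbf u|\mathbf x,\mathbf s)$ is the probability of selecting the word $\mathbf u$.

Fix $\mathbf x,\mathbf s$ of positive probability and write
$$r(\mathbf u)=\frac{p(\mathbf s|\mathbf x,\mathbf u)}{p(\mathbf s)}=\frac{p(\mathbf u|\mathbf x,\mathbf s)}{p(\mathbf u|\mathbf x)}.$$
This ratio has mean $1$ under $p(\mathbf u|\mathbf x)$. Whenever $p(\mathbf u|\mathbf x,\mathbf s)>0$, symmetry among the $K$ edges and Jensen's inequality give
$$
q(\mathbf u|\mathbf x,\mathbf s)
=K\,p(\mathbf u|\mathbf x)\,\mathsf E\,\frac{r(\mathbf u)}{r(\mathbf u)+\sum_{k=2}^K r(\mathbf U_k)}
\ \ge\ \frac{K\,p(\mathbf u|\mathbf x,\mathbf s)}{r(\mathbf u)+K-1}
\ \ge\ \frac{p(\mathbf u|\mathbf x,\mathbf s)}{1+r(\mathbf u)/K}. \tag{2}
$$

Let $G$ be the set of tuples $(\mathbf x,\mathbf s,\mathbf u,\mathbf y)$ with
$$p(\mathbf y|\mathbf x,\mathbf u)>2^{n\beta}p(\mathbf y)\qquad\text{and}\qquad d\big(\mathbf s,g(\mathbf u,\mathbf x,\mathbf y)\big)\le\Delta+\delta.$$
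Under $p$, the quantities
$$\frac1n\log r,\qquad \frac1n\log\frac{p(\mathbf Y|\mathbf X,\mathbf U)}{p(\mathbf Y)},\qquad d\big(\mathbf S,g(\mathbf U,\mathbf X,\mathbf Y)\big)$$
are averages of i.i.d. terms with means $I(U,X;S)$, $I(U,X;Y)$ and $\Delta$. By (1) and the weak law, $r/K\to0$ in probability and $p(G)\to1$. Hence (2) gives
$$q(G)\ \ge\ \mathsf E_p\,\frac{\mathbf 1_G}{1+r/K}\ \longrightarrow\ 1.$$
Since $m$ is fixed, all $m$ blocks of the true path lie in $G$ with probability tending to $1$.

**Step 2: no path that departs early fits.** Condition on the true path and on all outputs. The event that these take given values involves no label off that path. So the labels of unvisited vertices remain independent, with their original laws.

An edge leaving an unvisited vertex therefore fits with probability at most $2^{-n\beta}$. This is Markov's inequality, since $\mathsf E\,p(\mathbf y|\mathbf X,\mathbf U_k)=p(\mathbf y)$ for each fixed $\mathbf y$.

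Consider an unvisited vertex of height $\ell$. It has $K^\ell$ descents to a leaf, and each uses the labels of $\ell$ distinct unvisited vertices. The probability that one of these descents fits is thus at most $\theta^\ell$, where $\theta=K2^{-n\beta}$.

Every wrong path has a first unvisited vertex. This is either one of fewer than $L$ wrong roots, or one of fewer than $K$ siblings of the true vertex at some height $\ell<m$. So the probability that some fitting path contains an unvisited vertex of height at least $h$ is at most
$$
L\theta^m+K\sum_{\ell=h}^{m-1}\theta^\ell
=O\big(2^{-nm(\beta-\alpha-R)}\big)+O\big(2^{-n(h(\beta-\alpha)-\alpha)}\big).
$$
By (1), this tends to $0$.

**Conclusion.** With probability tending to $1$, every block of the true path lies in $G$, and the decoder's path has the true root and the true first $m-h$ edges. In that event, for large $N$,
$$\hat M=M\qquad\text{and}\qquad d(S^N,\hat S^N)\le\Delta+\delta+d_{\max}\frac{hn+m}{N}\le\Delta+3\delta. \tag{3}$$
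Implement the encoder's random choices with $m$ independent uniform variables. Fix these variables and the labels at values for which the probability that (3) fails is at most its average. The resulting deterministic codes achieve $(R,\Delta+3\delta)$, because $d$ is bounded. Since $\delta$ was arbitrary, $(R,\Delta)$ is achievable. ∎

## 4. Converse

In a test law, $X$ is independent of $S$, and $U\to(X,S)\to Y$ is a Markov chain. Therefore
$$I(U,X;S)=I(U;S,Y|X)=I(U;Y|X)+I(U;S|X,Y),$$
which gives
$$F=I(X;Y)-I(U;S|X,Y)=H(Y)-H(S,Y|X)+H(S|U,X,Y). \tag{4}$$

**Proposition 2.** *For every code of length $N$ there is a test law with $\Delta=\mathsf E\,d(S^N,\hat S^N)$ and $NF\ge I(M;Y^N)$.*

*Proof.* Let $T$ be uniform on $\{1,\dots,N\}$ and independent of everything else. Put
$$(X,S,Y)=(X_T,S_T,Y_T),\qquad U=\big(T,\,M,\,S^{T-1},\,(Y_i)_{i\ne T}\big).$$
Each $S_i$ has law $P$ and is independent of $X_i$, so $S\sim P$ is independent of $X$. Given $(M,S^N)$, the outputs are independent with laws $W(\cdot|X_i,S_i)$, so $p(y|u,x,s)=W(y|x,s)$. The pair $(U,Y)$ determines $(T,Y^N)$, so we may define $g(U,X,Y)=\hat S_T$. This is a test law with the stated distortion.

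By the chain rule,
$$
\begin{aligned}
I(M;Y^N)&=H(Y^N)-H(S^N,Y^N|M)+H(S^N|M,Y^N)\\
&=H(Y^N)-\sum_i H(S_i,Y_i|M,S^{i-1},Y^{i-1})+\sum_i H(S_i|M,S^{i-1},Y^N).
\end{aligned}
$$
The first term is at most $NH(Y|T)\le NH(Y)$. The first sum equals $NH(S,Y|X)$, because given the message and the past, $(S_i,Y_i)$ has law $P(s)W(y|X_i,s)$. The second sum equals $NH(S|U,X,Y)$ by the definition of $U$. Now apply (4). ∎

## 5. Proof of the theorem

It remains to treat the case $F=0$ and to show that the extrema are attained.

**If $F=0$, then $(0,\Delta)$ is achievable.** In [1] this case is attributed to continuity. That does not cover channels of zero capacity, for which no test law has $F>0$, so we argue directly.

Suppose $I(U;S|X,Y)>0$. Independently with probability $\varepsilon$, replace $U$ by a new erasure symbol. This multiplies $I(U;S|X,Y)$ by $1-\varepsilon$, so $F$ becomes positive by (4). It increases $\Delta$ by at most $\varepsilon d_{\max}$. Apply Proposition 1 and let $\varepsilon\to0$.

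Suppose instead that $I(U;S|X,Y)=0$. Send an i.i.d. $p(x)$ sequence known to both sides, and let the decoder draw $U_i\sim p(u|X_i,Y_i)$ itself. Then $(X_i,S_i,U_i,Y_i)$ has law $p$, so $g$ has expected distortion $\Delta$. Some fixed value of the input sequence and the decoder's randomness does at least as well.

**Cardinality.** We use an elementary fact about linear programs.

> (LP) A linear function on a nonempty bounded set $\{w\ge0:Aw=b\}$, defined by $k$ equations, attains its maximum at a point with at most $k$ nonzero coordinates.

For each $x$ with $p(x)>0$, vary the weights $w_u=p(u|x)$ while holding $p(s|x,u)$ and $g$ fixed. Impose the $|\mathcal S|$ equations $\sum_u w_u\,p(s|x,u)=P(s)$, which force $\sum_u w_u=1$. Impose one more equation to preserve the expected distortion given $X=x$.

Every solution gives a test law with the same $\Delta$ and the same law of $(X,S,Y)$. Only the last entropy in (4) varies, and it is linear in $w$. By (LP), we can keep at most $|\mathcal S|+1$ values of $u$ for each $x$ without decreasing $F$. Since $g$ also sees $x$, we may relabel these values separately for each $x$.

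Thus it suffices to take $\mathcal U=\{1,\dots,|\mathcal S|+1\}$. These test laws form a compact set on which $F$ and $\Delta$ are continuous, so the extrema are attained.

**Conclusion.** Suppose $(R,D)$ is achievable. Fano's inequality gives $I(M;Y^N)\ge NR-o(N)$. Apply Proposition 2, reduce $\mathcal U$ as above, and pass to a convergent subsequence. The limit is a test law with $F\ge R$ and $\Delta\le D$.

Conversely, a test law with $F\ge0$ makes $(0,\Delta)$ achievable, as well as $(R,\Delta)$ for every $0\le R<F$. Together these statements give both formulas. ∎

## 6. Causal encoders

Now allow $X_i=x_i(M,S^i)$. Shannon's strategies [13] reduce both directions of this problem to the theorem.

**Corollary** ([1, Theorem 3]). *At every achievable distortion $D$, the causal capacity–distortion function is*
$$\max\big[I(U,V;Y)-I(U,V;S)\big].$$
*The maximum is over $p(v)p(u|v,s)$ and functions $x(v,s)$, $g(u,v,y)$ with $\mathsf E\,d(S,g(U,V,Y))\le D$. One may take*
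$$|\mathcal U|\le|\mathcal S|+1,\qquad |\mathcal V|\le\min\{(|\mathcal X|-1)|\mathcal S|+1,\ |\mathcal Y|\}+1.$$

*Proof.* A finite set $\mathcal V$ and a map $x(v,s)$ define a channel $W'(y|v,s)=W(y|x(v,s),s)$. Every strictly causal code for $W'$ gives a causal code for $W$ with the same performance. When $\mathcal V=\mathcal X^{\mathcal S}$ and $x(v,s)=v(s)$, every causal code arises this way: take $V_i=x_i(M,S^{i-1},\cdot)$. The theorem, applied to $W'$, gives the formula and the bound on $\mathcal U$.

To bound $\mathcal V$, start from an optimal law and vary only $p(v)$. By (4), both $F-H(Y)$ and $\Delta$ are linear in $p(v)$. So is the law of $Y$. That law is an affine function of $p(x|s)$, so it lies in an affine space of dimension
$$k\le\min\{(|\mathcal X|-1)|\mathcal S|,\ |\mathcal Y|-1\}.$$
Preserving the total mass, $\Delta$ and the law of $Y$ takes $k+2$ equations. By (LP), $k+2$ values of $v$ suffice. ∎
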